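\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{setting}[proposition]{Setting}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\MovC}{\overline{Mov}}
\numberwithin{equation}{section}

\begin{document}

\title[Numerical dimensions of Calabi--Yau varieties]{On numerical dimensions of Calabi--Yau varieties of Picard number two: a short proof}
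\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Wang proved that if a Calabi--Yau variety $X$ has Picard number two and infinitely many birational automorphisms, then both boundary rays of its movable cone have numerical dimension $\dim X/2$. We give a short proof that uses neither the minimal model program nor any vanishing theorem of Kodaira type. By a separate argument, we show that the numerical dimensions $\kappa^{\RR}_{\sigma}$ and $\kappa^{\RR}_{\vol}$ agree on every normal projective variety, when both are defined by upper limits or both by lower limits.
\end{abstract}

\maketitle

\section{Introduction}

The Iitaka dimension of a divisor $D$ records how fast the spaces of sections of its multiples grow. To obtain an invariant of the numerical class of $D$, one first adds a fixed ample divisor to each multiple. Lesieutre \cite{Le22} discovered that the resulting exponent can be fractional: it equals $3/2$ for an $\RR$-divisor on a Calabi--Yau threefold considered by Oguiso \cite{Og14}.

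\begin{definition}[\cite{Na04,Le22}]
For an $\RR$-Cartier $\RR$-divisor $D$ on a normal projective variety $X$, put
\[
\kappa^{\RR}_{\sigma,\sup}(X,D)=\sup_A\,\sup\Big\{\ell\in\RR\ \Big|\ \limsup_{m\to\infty}\frac{h^0(X,\floor{mD}+A)}{m^\ell}>0\Big\},
\]
where $A$ runs over the ample Cartier divisors. The same formula with $\liminf$ defines $\kappa^{\RR}_{\sigma,\inf}(X,D)$.
\end{definition}

The analogues $\kappa^{\RR}_{\vol,\sup}$ and $\kappa^{\RR}_{\vol,\inf}$ for volumes are recalled in Section~\ref{num}. Hoff and Stenger \cite{HS21} found the value $3/2$ on all smooth Calabi--Yau threefolds with Picard number $2$ and infinite birational automorphism group. Jiang and Wang \cite{JW22} then allowed any dimension and terminal singularities.

\begin{definition}
A \emph{Calabi--Yau variety} is a $\QQ$-factorial terminal projective variety $X$ with $K_X\equiv0$ and $h^1(X,\cO_X)=0$.
\end{definition}

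The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{JW22}}]\label{main}
Suppose that $X$ is a Calabi--Yau variety with $\rho(X)=2$ and $\Bir(X)$ infinite. Then every $\RR$-divisor $D\not\equiv0$ with class on the boundary of $\MovC(X)$ satisfies
\[
\kappa^{\RR}_{\sigma,\sup}(X,D)=\kappa^{\RR}_{\sigma,\inf}(X,D)=\kappa^{\RR}_{\vol,\sup}(X,D)=\kappa^{\RR}_{\vol,\inf}(X,D)=\frac{\dim X}{2}.
\]
\end{theorem}

The three papers \cite{Le22,HS21,JW22} all count the sections of a divisor by making it nef on a minimal model. In the generality of Theorem~\ref{main}, the difficulty is to do so with uniform constants. For this, \cite{JW22} uses the cone theorem of \cite{LP13,Zh14}, the existence and finiteness of log minimal models, a bound on Cartier indices, Kawamata--Viehweg vanishing, Koll\'ar's effective base point freeness, and an effective non-vanishing theorem of Birkar.

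Our proof, given in Section~\ref{pic2}, stays on $X$ and needs none of these results. Let $H$ be very ample and let $f$ be a suitable birational automorphism. After applying a power of $f$, a Weil divisor in the interior of the movable cone takes the form
\[
iH+jf^*H+F,\qquad i,j\in\ZZ_{\geq0},
\]
where $F$ lies in a \emph{finite} set of linear equivalence classes. Its number of sections is therefore squeezed between two values of the Hilbert function of $H$. This one estimate gives all four numerical dimensions.

Several ingredients come from earlier work. The existence of $f$ is due to Oguiso, Lazi\'c--Peternell and Zhang \cite{Og14,LP13,Zh14}; we include a proof. The idea of moving a divisor into a fixed cone by a power of $f$, while keeping track of the product of its coordinates, is Lesieutre's \cite[Section 3]{Le22}. He also observed that the invariance of volumes under $f$ suffices to compute $\kappa^{\RR}_{\vol}$. Hoff and Stenger remark in \cite[Section 3]{HS21} that the fixed cone may be spanned by a class and its image under $f$. Our contribution is to replace minimal models by the decomposition above, which is the one familiar from the proof of Gordan's lemma.

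Lesieutre \cite{Le22} and Choi--Park \cite[Question 3.4]{CP21} asked whether sections and volumes always give the same numerical dimension. As a step towards Theorem~\ref{main}, Jiang and Wang proved this for classes in $\MovC(X)$ when $X$ is a Calabi--Yau variety and the Cartier indices of Weil divisors on its minimal models are bounded \cite[Theorem 1.7]{JW22}. Our proof of Theorem~\ref{main} does not use such a comparison. In Section~\ref{compare}, which is independent of Section~\ref{pic2}, we show that it too has a short proof, and that those hypotheses can be dropped.

\begin{theorem}\label{com}
For every pseudo-effective $\RR$-Cartier $\RR$-divisor $D$ on a normal projective variety $X$,
\[
\kappa^{\RR}_{\sigma,\sup}(X,D)=\kappa^{\RR}_{\vol,\sup}(X,D)\quad\text{and}\quad\kappa^{\RR}_{\sigma,\inf}(X,D)=\kappa^{\RR}_{\vol,\inf}(X,D).
\]
\end{theorem}

\section{Preliminaries}

The ground field is $\CC$, and $X$ denotes a normal projective variety of dimension $n$.

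\subsection{Notation and conventions}
A \emph{divisor} is a Weil divisor with integer coefficients, and $\Cl(X)$ is the group of divisors modulo linear equivalence. We write $N^1(X)$ for the lattice of numerical classes of Cartier divisors, $\rho(X)$ for its rank, and $[D]\in N^1(X)_\RR$ for the class of an $\RR$-Cartier $\RR$-divisor $D$. The closed convex cone $\MovC(X)$ is generated by the effective divisors whose stable base loci contain no prime divisor.

For divisors $L$ and $M$, we write $L\preceq M$ if $M-L$ is linearly equivalent to an effective divisor. Such relations can be added, and $L\preceq M$ implies $h^0(X,L)\leq h^0(X,M)$. The symbol $\asymp$ means that the ratio of two functions lies between two positive constants for all large values of the variable. If $H$ is an ample Cartier divisor and $F$ is any divisor, then
\begin{gather}
F\preceq cH\quad\text{for all integers }c\gg0,\label{serre}\\
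h^0(X,jH)\asymp j^n.\label{hilbert}
\end{gather}
Indeed, $\cO_X(-F)\otimes\cO_X(cH)$ is globally generated for $c\gg0$, and the Hilbert polynomial of $H$ has degree $n$.

\subsection{Numerical dimensions}\label{num}
An $\RR$-divisor $B$ has volume
\[
\vol_X(B)=\limsup_{j\to\infty}\frac{h^0(X,\floor{jB})}{j^n/n!}.
\]

\begin{definition}[\cite{Le13,CP21}]
For a pseudo-effective $\RR$-Cartier $\RR$-divisor $D$ and an ample Cartier divisor $A$, put
\[
\kappa^{\RR}_{\vol,\sup}(X,D)=\sup\Big\{\ell\in\RR\ \Big|\ \limsup_{m\to\infty}\frac{\vol_X(mD+A)}{m^\ell}>0\Big\}.
\]
The same formula with $\liminf$ defines $\kappa^{\RR}_{\vol,\inf}(X,D)$.
\end{definition}

The choice of $A$ does not matter, since $\vol_X(mD+A)\leq j^n\vol_X(mD+A')$ whenever $j\geq1$ and $jA'-A$ is ample.

\subsection{Class groups of Calabi--Yau varieties}
The following standard fact lets us work with Weil divisors directly.

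\begin{lemma}\label{cl}
If $X$ is a Calabi--Yau variety, then the map $\Cl(X)\to N^1(X)_\RR$ has finite kernel, and its image is a lattice of full rank. In particular, the preimage of a bounded set is finite.
\end{lemma}

\begin{proof}
Let $Y\to X$ be a resolution. Terminal singularities are rational \cite[Theorem 5.22]{KM98}, so $h^1(Y,\cO_Y)=0$ and $\Pic(Y)$ embeds in $H^2(Y,\ZZ)$. Hence $\Cl(X)$, a quotient of $\Pic(Y)$, is finitely generated. As $X$ is $\QQ$-factorial, $\Pic(X)$ has finite index in $\Cl(X)$, so the image contains $N^1(X)$ with finite index. A numerically trivial line bundle has a positive power in $\Pic^0(X)$ \cite[Corollary 1.4.38]{La04}, and $\Pic^0(X)=0$ because $h^1(X,\cO_X)=0$. Thus the kernel is torsion, hence finite.
\end{proof}

On a terminal projective variety with nef canonical divisor, every birational automorphism is an isomorphism in codimension one \cite[Corollary 3.54]{KM98}. So if $X$ is a Calabi--Yau variety, then $\Bir(X)$ acts on $\Cl(X)$ by pullback, preserving $h^0$ and $\preceq$. The induced action on $\Cl(X)\otimes\RR=N^1(X)_\RR$ preserves $\MovC(X)$. It also preserves a lattice, so every element has determinant $\pm1$.

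\section{Numerical dimensions on Calabi--Yau varieties of Picard number $2$}\label{pic2}

In this section we prove Theorem~\ref{main}.

\subsection{Calabi--Yau varieties with $\rho=2$}
The cone $\MovC(X)$ contains the ample cone. It contains no line, because the pseudo-effective cone contains none. When $\rho(X)=2$, it is therefore spanned by two independent classes, which we may rescale so that their sum is any given ample class.

\begin{setting}\label{setting}
Let $X$ be as in Theorem~\ref{main}, and fix a very ample divisor $H$. We identify $N^1(X)_\RR$ with $\RR^2$ in such a way that
\[
\MovC(X)=\{(x,y)\mid x,y\geq0\}\quad\text{and}\quad[H]=(1,1).
\]
\end{setting}

\begin{lemma}[cf.\ \cite{Og14,LP13,Zh14}]\label{hyp}
In Setting~\ref{setting}, there are $f\in\Bir(X)$ and $\lambda>1$ such that $f^*(x,y)=(\lambda x,\lambda^{-1}y)$.
\end{lemma}

\begin{proof}
Let $s$ be the order of the kernel in Lemma~\ref{cl}, and embed $X$ in $\PP^N$ by $|sH|$. The stabiliser $G\subset\mathrm{PGL}_{N+1}(\CC)$ of $X$ is a linear algebraic group acting faithfully on $X$. If it were infinite, it would contain $\mathbb{G}_a$ or $\mathbb{G}_m$, whose orbits would make $X$ uniruled. A general point of a resolution $Y$ would then lie on a free rational curve \cite[Section IV.1]{Ko96}, on which $K_Y$ has negative degree. This is impossible, because $K_Y$ is numerically equivalent to an effective $\QQ$-divisor. So $G$ is finite.

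If $g\in\Bir(X)$ acts trivially on $N^1(X)_\RR$, then $g^*(sH)\sim sH$. Thus $g$ acts linearly on $|sH|$ and belongs to $G$. It follows that $\Bir(X)$ has infinite image in $\mathrm{GL}_2(\RR)$. A subgroup of index at most $2$ in this image preserves both boundary rays of $\MovC(X)$. Its elements are diagonal with positive entries, and so have determinant $1$. Any non-trivial one, or its inverse, has the required form.
\end{proof}

\subsection{Computation of numerical dimensions}
The next proposition is the key estimate.

\begin{proposition}\label{key}
In Setting~\ref{setting}, there are constants $C_0,C_1,C_2>0$ such that
\[
C_1(xy)^{n/2}\leq h^0(X,L)\leq C_2(xy)^{n/2}
\]
for every divisor $L$ whose class $(x,y)$ satisfies $x,y>0$ and $xy\geq C_0$.
\end{proposition}

\begin{proof}
Take $f$ from Lemma~\ref{hyp} and put $H'=f^*H$, so that $[H']=(\lambda,\lambda^{-1})$. By Lemma~\ref{cl}, up to linear equivalence only finitely many divisors $F$ have their class in the parallelogram
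\[
\Pi=\{a[H]+b[H']\mid 0\leq a,b\leq1\}.
\]
Applying \eqref{serre} to $F$, $-F$ and $-(f^{-1})^*F$ for each of them, we find an integer $c>0$ such that
\begin{equation}\label{c}
F\preceq cH,\qquad -F\preceq cH,\qquad -F\preceq cH'\qquad\text{whenever }[F]\in\Pi.
\end{equation}
In particular, $H'\preceq cH$.

Now consider $L$. Pulling back by $f$ preserves $h^0(X,L)$ and $xy$, and multiplies $x/y$ by $\lambda^2$. So we may assume that $1\leq x/y\leq\lambda^2$, that is, $[L]=a[H]+b[H']$ with real $a,b\geq0$. For $t=\max\{a,b\}$ we have
\begin{equation}\label{t}
t^2\leq xy=a^2+(\lambda+\lambda^{-1})ab+b^2\leq4\lambda t^2.
\end{equation}
Write $L=\floor{a}H+\floor{b}H'+F$. Then $[F]\in\Pi$. Since $0\preceq H$ and $0\preceq H'$, the relations \eqref{c} give
\[
(\floor{a}-c)H\preceq L,\qquad(\floor{b}-c)H'\preceq L,\qquad L\preceq c(2\floor{t}+1)H.
\]
As $h^0(X,jH')=h^0(X,jH)$ for every integer $j$, we obtain
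\[
h^0\big(X,(\floor{t}-c)H\big)\leq h^0(X,L)\leq h^0\big(X,c(2\floor{t}+1)H\big).
\]
The two outer terms depend only on $t$, and both are $\asymp t^n$ by \eqref{hilbert}. The proposition now follows from \eqref{t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By symmetry we may assume that $[D]=(d,0)$ with $d>0$. Let $A$ be an ample Cartier divisor, and write $[A]=(u,v)$ with $u,v>0$. For a fixed $\RR$-divisor $B$, the difference $jB-\floor{jB}$ is supported on $\Supp B$ and has coefficients in $[0,1)$. Hence
\begin{equation}\label{round}
[\floor{jB}]=j[B]+O(1)\quad\text{as }j\to\infty.
\end{equation}

Fix $m\geq1$ and apply Proposition~\ref{key} to $\floor{j(mD+A)}$ for large $j$. Dividing by $j^n$ and letting $j\to\infty$, we get from \eqref{round} that
\[
C_1\big((md+u)v\big)^{n/2}\leq\frac{\vol_X(mD+A)}{n!}\leq C_2\big((md+u)v\big)^{n/2}.
\]
Thus $\kappa^{\RR}_{\vol,\sup}(X,D)=\kappa^{\RR}_{\vol,\inf}(X,D)=n/2$.

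Again by \eqref{round},
\[
[\floor{mD}+A]=(md+u+\alpha_m,\ v+\beta_m)\quad\text{with }|\alpha_m|,|\beta_m|\leq\gamma,
\]
where $\gamma$ is independent of $m$ and $A$. Suppose that $v>\gamma$. Then both coordinates are positive for large $m$ and their product is $\asymp m$, so Proposition~\ref{key} gives
\[
h^0(X,\floor{mD}+A)\asymp m^{n/2}.
\]
For arbitrary $A$, this applies to $A+kH$ with an integer $k>\gamma$. Since $A\preceq A+kH$, we still have $h^0(X,\floor{mD}+A)=O(m^{n/2})$. Therefore $\kappa^{\RR}_{\sigma,\sup}(X,D)=\kappa^{\RR}_{\sigma,\inf}(X,D)=n/2$.
\end{proof}

\section{Comparing numerical dimensions on projective varieties}\label{compare}

In this section we prove Theorem~\ref{com}. The point is to bound a volume by the dimension of a single space of sections. We use the Castelnuovo--Mumford regularity of Frobenius pushforwards of the canonical bundle, a technique found in the work of Keeler \cite{Ke08}. Frobenius methods were applied to $\kappa_\sigma$ in positive characteristic in \cite{CHMS14}.

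\begin{lemma}\label{frob}
Let $H$ be a very ample divisor on a smooth projective variety $Y$ of dimension $n$, and put $M=K_Y+(n+1)H$. Then every divisor $L$ on $Y$ satisfies
\[
\vol_Y(L)\leq n!\,h^0(Y,L+M).
\]
\end{lemma}

\begin{proof}
We may assume that $L$ is big. The upper limit defining its volume is then a limit \cite[Example 11.4.7]{La04}. Spread out $Y$, $H$ and $L$ over a finitely generated subring of $\CC$, and let $Z$ be the geometric fibre over a general closed point. We keep the names $H$, $L$, $M$ on $Z$. Then $Z$ is a smooth projective variety in characteristic $p>0$, the divisor $H$ is very ample on $Z$, and semicontinuity gives
\begin{equation}\label{semi}
h^0(Z,L+M)=h^0(Y,L+M),\qquad h^0(Z,jL)\geq h^0(Y,jL)\ \text{ for all }j.
\end{equation}
Here the equality holds over a dense open subset of the base, and the inequalities hold over every point.

Let $\phi\colon Z\to Z$ be the $e$-th iterate of the absolute Frobenius, and put $q=p^e$. The sheaf $\cE=\phi_*\cO_Z$ is locally free of rank $q^n$, and duality for $\phi$ gives $\cE^\vee\otimes\omega_Z\cong\phi_*\omega_Z$. For $e\gg0$, the projection formula and Serre vanishing show that
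\[
h^i\big(Z,\cE^\vee(M-iH)\big)=h^i\big(Z,K_Z+q(n+1-i)H\big)=0\qquad(1\leq i\leq n).
\]
So $\cE^\vee(M)$ is $0$-regular, hence globally generated \cite[Lecture 14]{Mu66}. Choose $q^n$ global sections that form a basis at the generic point. They define an injection $\cE\hookrightarrow\cO_Z(M)^{\oplus q^n}$. Twisting by $L$ and using $\cE(L)\cong\phi_*\cO_Z(qL)$, we get
\[
h^0(Z,qL)\leq q^nh^0(Z,L+M).
\]
By \eqref{semi}, the same inequality holds on $Y$. Divide by $q^n$ and let $e\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{com}]
Let $\pi\colon Y\to X$ be a resolution, with $H$ and $M$ as in Lemma~\ref{frob}. An $\RR$-Cartier $\RR$-divisor is effective if and only if its pullback is. Hence $h^0(X,\floor{B})=h^0(Y,\floor{\pi^*B})$ and $\vol_X(B)=\vol_Y(\pi^*B)$ for every $\RR$-Cartier $\RR$-divisor $B$ on $X$.

Put $L_m=\floor{m\pi^*D}$, and let $P$ be the reduced divisor with the same support as $\pi^*D$, so that $L_m\leq m\pi^*D\leq L_m+P$. Let $A$ be any ample Cartier divisor on $X$. Since $\pi^*A$ is big, there is an integer $j>0$ with
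\[
\pi^*A+P+M\preceq j\pi^*A\quad\text{and}\quad\pi^*A+H\preceq j\pi^*A.
\]
By Lemma~\ref{frob}, for all $m\geq1$,
\begin{equation}\label{one}
\vol_X(mD+A)\leq\vol_Y(L_m+P+\pi^*A)\leq n!\,h^0(X,\floor{mD}+jA).
\end{equation}

The opposite comparison is known \cite[Proposition 3.1]{CP21}; here is a direct argument. Suppose that $h^0(X,\floor{mD}+A)>0$, and put $N=L_m+\pi^*A+H$. Then $H\preceq N$, so $|N|$ maps $Y$ birationally onto a non-degenerate variety $V$ in a projective space of dimension $h^0(Y,N)-1$. The degree of such a variety exceeds its codimension, so $h^0(Y,N)\leq\deg V+n\leq(n+1)\deg V$. Moreover $\deg V\leq\vol_Y(N)$, because the homogeneous coordinate ring of $V$ embeds in the section ring of $N$. Therefore
\begin{equation}\label{two}
h^0(X,\floor{mD}+A)\leq(n+1)\vol_Y(N)\leq(n+1)\vol_X(mD+jA).
\end{equation}
This also holds when the left side is zero. Since $j$ is independent of $m$, the theorem follows from \eqref{one} and \eqref{two}.
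\end{proof}

\begin{thebibliography}{99}

\bibitem{CHMS14} P.~Cascini, C.~Hacon, M.~Musta\c{t}\u{a} and K.~Schwede, \emph{On the numerical dimension of pseudo-effective divisors in positive characteristic}, Amer. J. Math. \textbf{136} (2014), 1609--1628.

\bibitem{CP21} S.~R.~Choi and J.~Park, \emph{Comparing numerical Iitaka dimensions again}, arXiv:2111.00934.

\bibitem{HS21} M.~Hoff and I.~Stenger, \emph{On the numerical dimension of Calabi--Yau 3-folds of Picard number 2}, arXiv:2111.13521.

\bibitem{JW22} C.~Jiang and L.~Wang, \emph{On numerical dimensions of Calabi--Yau varieties}, arXiv preprint, August 2022.

\bibitem{Ke08} D.~S.~Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. \textbf{130} (2008), 1327--1336.

\bibitem{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

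\bibitem{La04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{LP13} V.~Lazi\'c and T.~Peternell, \emph{On the cone conjecture for Calabi--Yau manifolds with Picard number two}, Math. Res. Lett. \textbf{20} (2013), 1103--1113.

\bibitem{Le13} B.~Lehmann, \emph{Comparing numerical dimensions}, Algebra Number Theory \textbf{7} (2013), 1065--1100.

\bibitem{Le22} J.~Lesieutre, \emph{Notions of numerical Iitaka dimension do not coincide}, J. Algebraic Geom. \textbf{31} (2022), 113--126.

\bibitem{Mu66} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Princeton University Press, 1966.

\bibitem{Na04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem{Og14} K.~Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. \textbf{23} (2014), 775--795.

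\bibitem{Zh14} D.-Q.~Zhang, \emph{Birational automorphism groups of projective varieties of Picard number two}, arXiv:1307.5490.

\end{thebibliography}

\end{document}
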